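\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm\,d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Time-periodic asymptotically flat\\ Einstein--scalar field spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Einstein equations coupled to one real scalar field admit smooth, asymptotically flat, time-periodic solutions on $\R^4$ whose metric is not stationary. The potential of the field is smooth and strictly convex. It differs from the usual mass term by a compactly supported function, which can be made smaller than any prescribed power of the total mass. This function acts as a control that cancels the radiation of every harmonic.
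\end{abstract}

\textbf{Key words:} Einstein--Klein--Gordon equations, Periodic solutions, Oscillatons, Radiation, Control.
\\
\textbf{MSC(2020):} 35Q76; 35B10; 83C20

\section{Introduction}

We study Lorentzian metrics $g$ on $\R\times\R^3$ and real functions $\phi$ that solve the Einstein--scalar field system
\begin{equation*}\tag{ES}
\left\{
\begin{aligned}
&{\rm Ric}-\tfrac12\,{\rm Scal}\;g
=2\,d\phi\otimes d\phi-\bigl(g^{-1}(d\phi,d\phi)+2V(\phi)\bigr)g,\\
&\Box_g\phi=V'(\phi).
\end{aligned}\right.
\end{equation*}
The function $V$ is the potential, and Newton's constant is normalized to $1/(4\pi)$. The choice $V(\phi)=\frac12\phi^2$ gives the Einstein--Klein--Gordon system.

Our question is whether an isolated system of this kind can oscillate periodically for ever. The classical expectation is that it cannot, because a non-stationary motion should radiate and lose mass. In vacuum this goes back to Papapetrou \cite{Pap} and Gibbons and Stewart \cite{GS}. Bi\v c\'ak, Scholtz and Tod \cite{BST} proved that periodicity implies stationarity under analyticity assumptions at null infinity, also in the presence of electromagnetic or massless scalar fields. In vacuum, Alexakis and Schlue \cite{AS} obtained stationarity near infinity without analyticity. Time-periodic solutions are known for a \emph{complex} massive field: the boson stars of \cite{BW} and the black holes of \cite{CS}. In these examples only the phase of the field rotates, and the metric is stationary.

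A real field cannot rotate in this way. Seidel and Suen \cite{SS} found numerically localized solutions of the Einstein--Klein--Gordon system in which both the real field and the metric oscillate. They are now called \emph{oscillatons}, and their small amplitude expansion is studied in \cite{Kic}. Later computations showed that they are only approximately periodic, because the higher harmonics carry mass to infinity \cite{Page,FFM}. See the review \cite{Fod}. To our knowledge, the existence of an exactly periodic, non-stationary, asymptotically flat solution of (ES) has not been established for any smooth potential $V\ge0$.

We construct such solutions. The starting idea comes from the work of Brandolese and Okabe \cite{BO} on the Navier--Stokes equations, continued in \cite{BP}. There, fast decay is obstructed by finitely many integrals of the solution. One adds a force with as many free coefficients, and determines these coefficients from the solution that they produce, so that the integrals cancel. Here the obstruction consists of one radiation integral for each harmonic. We cannot add a force, as this would violate the Bianchi identity, so we put the control inside the potential. That the shape of a potential can suppress the leading radiating harmonics was observed, numerically and in Minkowski space, by Cyncynates and Giurgica-Tiron \cite{CG}.

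Three technical points are specific to our problem. There are infinitely many conditions. The control must be a function of the unknown $\phi$ alone. Finally, the control costs half a derivative, while the coupling to gravity uses the whole derivative gained by the wave operator. We recover this half derivative by an estimate adapted to the mass shell.

\section{Statement of the main result}

Let $S$ be the positive radial ground state of the Choquard equation
\begin{equation}\label{choq}
-\Delta S+S=\mathcal H(S),\qquad \mathcal H(u):=\bigl((-\Delta)^{-1}u^2\bigr)u,\qquad\text{in }\R^3.
\end{equation}
We use the following known facts. The function $S$ exists, is smooth and is strictly decreasing in $|x|$ \cite{Lieb}. Together with its derivatives, it is $O(e^{-\kappa|x|})$ for every $\kappa<1$ (see \cite{MVS}). The kernel in $L^2(\R^3)$ of
\[
L=-\Delta+1-\mathcal H'(S)
\]
is spanned by the partial derivatives of $S$ \cite{Len}, so it contains no nonzero radial function.

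We write $T$ for the first coordinate of $\R\times\R^3$ and $X$ for the Euclidean radius in $\R^3$.

\begin{theorem}\label{th:main}
There are constants $0<c_1<c_2$ with the following property. Let $p\ge2$ be an integer, let $\e>0$ be small enough depending on $p$, and put $\omega=\sqrt{1-\e^2}$. Then there is an even function $W\in C^\infty(\R)$ with
\[
\operatorname{supp}W\subset\{c_1\e^2\le|\phi|\le c_2\e^2\},\qquad \|W\|_{C^p}\le\e^p,
\]
such that {\rm(ES)} with $V(\phi)=\frac12\phi^2+W(\phi)$ has a smooth, spherically symmetric solution $(g,\phi)$ on $\R\times\R^3$ satisfying:
\begin{itemize}
\item[i)] $g$ and $\phi$ are periodic in $T$ with period $2\pi/\omega$. The metric differs from the Minkowski metric by $O(\e^2)$ uniformly, and
\[
\phi=\e^2S(\e X)\cos\omega T+O\bigl(\e^3e^{-\e X/2}\bigr).
\]
\item[ii)] The solution is asymptotically flat. Away from the axis there are coordinates $(\tau,r)$, in which it is periodic in $\tau$, such that
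\[
g=-\Bigl(1-\frac{2m}r\Bigr)N^2\dd\tau^2+\Bigl(1-\frac{2m}r\Bigr)^{-1}\dd r^2+r^2g_{\mathbb S^2}.
\]
The functions $\phi$, $N-1$, $m-M$ and all their derivatives decay exponentially as $r\to\infty$, where $M=\frac{\e}{8\pi}\|S\|_{L^2}^2+O(\e^2)$ is a constant.
\item[iii)] The metric $g$ has no timelike Killing field.
\end{itemize}
\end{theorem}

Since $V''>0$ and $V(0)=V'(0)=0$, the potential is nonnegative. We obtain at once the following consequence.

\begin{corollary}
There are smooth, globally hyperbolic, asymptotically flat solutions of {\rm(ES)} on $\R^4$ that are time-periodic, are not stationary, and satisfy the dominant energy condition. Their mass can be arbitrarily small, and their potential can be strictly convex and arbitrarily close to $\frac12\phi^2$ in any $C^p$ norm.
\end{corollary}

Thus the implication ``periodic $\Rightarrow$ stationary'' of \cite{BST,AS} does not extend to massive real fields with general smooth potentials. No energy condition on $V$ that is satisfied by all small $C^p$ perturbations of $\frac12\phi^2$ can restore it. In contrast with \cite{BW,CS}, the geometry itself oscillates: the scalar curvature at the center changes sign in every period.

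The function $W$ depends on $\e$ and is not analytic. We make no claim about the exact potential $\frac12\phi^2$, for which \cite{Page,FFM} predict that no such solution exists, or about stability.

\paragraph{Overview of the proof of Theorem~\ref{th:main}.}
In Section~\ref{sec:metric} we use conformal coordinates, in which the system is semilinear, and solve for the metric in terms of the field. What remains is a Klein--Gordon equation whose leading part is \eqref{choq}.

Section~\ref{sec:rad} identifies the radiation integrals that obstruct spatial decay, and solves the linear equation when they vanish. Section~\ref{sec:osc} computes these integrals for a source that is a function of the field.

In Section~\ref{sec:control} we write $W$ as a series of wave packets, each of which radiates essentially into a single harmonic. A fixed point argument determines their coefficients and the solution together. The proof is completed in Section~\ref{sec:end}.

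\medskip
We fix the integer $s=40+4p$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $s$. They do not depend on $\e$, or on the parameters $\delta$ and $a$ introduced below. Any further dependence is shown by a subscript. We write $\langle x\rangle=(1+x^2)^{1/2}$.

\section{Constructing the metric from the scalar field}\label{sec:metric}

We look for metrics of the form
\[
g=\Theta\,(-\dd T^2+\dd X^2)+r^2g_{\mathbb S^2}.
\]
Let subscripts $\pm$ denote the derivatives $\pt_\pm=\pt_X\pm\pt_T$. The Hawking mass $m$ is defined by
\begin{equation}\label{hawk}
1-2m/r=r_+r_-/\Theta .
\end{equation}
The field equation and the $(T,X)$ components of the Einstein equations are (see, e.g., \cite{Chr})
\begin{gather}
\phi_{+-}+(r_+\phi_-+r_-\phi_+)/r=\Theta V'(\phi),\label{wphi}\\
r_{+-}=\Theta\,(2m/r^2-2rV),\label{wr}\\
\mathcal E^\pm:=\Theta\,\pt_\pm(r_\pm/\Theta)+r\phi_\pm^2=0.\label{ray}
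\end{gather}
If these hold and $dr\ne0$, the angular components follow from the contracted Bianchi identity. We first replace the two equations \eqref{ray} by a single one. Put
\[
\beta^\pm=r^2Vr_\pm+\frac{(r\phi_\pm)^2\,r_\mp}{2\Theta}.
\]

\begin{lemma}\label{lem:constr}
Let $r,m,\Theta,\phi$ be smooth up to $X=0$, with $\Theta>0$, $r_\pm>0$, $r|_{X=0}=0$ and $m=O(X^2)$. If \eqref{hawk}--\eqref{wr} hold and
\begin{equation}\label{mX}
2m_X=\beta^++\beta^-,
\end{equation}
then \eqref{ray} holds.
\end{lemma}

\begin{proof}
Differentiating \eqref{hawk} and using \eqref{wr} gives
\[
m_\pm-\beta^\pm=-\,r\,r_\mp\,\mathcal E^\pm/(2\Theta).
\]
By \eqref{wphi}, $\pt_\mp(r\phi_\pm)=r\Theta V'-r_\pm\phi_\mp$. Also $\pt_\pm(r_\pm/\Theta)=(\mathcal E^\pm-r\phi_\pm^2)/\Theta$. These two identities give
\[
\pt_-\beta^+-\pt_+\beta^-=\frac{r^2}{2\Theta}\bigl(\phi_+^2\mathcal E^--\phi_-^2\mathcal E^+\bigr).
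\]
By \eqref{mX} we can set $\mu=m_+-\beta^+=\beta^--m_-$. Then
\[
2\mu_X=-(\pt_-\beta^+-\pt_+\beta^-)=-r\bigl(\phi_+^2/r_++\phi_-^2/r_-\bigr)\mu .
\]
Since $\mu=0$ at $X=0$, we get $\mu\equiv0$, and so $\mathcal E^\pm=0$.
\end{proof}

We now rescale. Put $x=\e X$, $t=\omega T\in\T=\R/2\pi\mathbb Z$, $D=\e^{-1}\omega\,\pt_t$, and
\begin{gather*}
\phi=\e^2U,\qquad r=X+\e\zeta,\qquad \zeta=xz,\qquad \nu=1+\e^2z,\qquad m=\e x^3q,\\
V(\phi)=\tfrac12\phi^2+\e^6G(\phi/\e^2),\qquad \Gamma=G(U).
\end{gather*}
The unknowns $U,z,q$ are radial functions on $\R^3$, which we identify with even functions of $x\in\R$. Equations \eqref{hawk}, \eqref{wr} and \eqref{mX} become
\begin{equation}\label{metric}
\left\{
\begin{aligned}
&\Theta=\frac{(1+\e^2\zeta_x)^2-\e^4(D\zeta)^2}{1-2\e^2x^2q/\nu},\\
&\zeta_{xx}-D^2\zeta=x\,\Theta\,\bigl(2q/\nu^2-\nu(U^2+2\e^2\Gamma)\bigr),\\
&(x^3q)_x=x^2\rho,
\end{aligned}\right.
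\end{equation}
where
\[
\rho=\nu^2(1+\e^2\zeta_x)\Bigl(\frac{U^2}2+\e^2\Gamma+\frac{\omega^2U_t^2+\e^2U_x^2}{2\Theta}\Bigr)
-\frac{\e^3\omega\nu^2}{\Theta}(D\zeta)U_xU_t .
\]
With $P=D^2+\e^{-2}-\Delta$, equation \eqref{wphi} becomes
\begin{equation}\label{field}
PU=\NN-\Theta\,G'(U),\qquad
\NN=-\frac{\Theta-1}{\e^2}\,U+\frac2\nu\bigl(\e^2z_xU_x-\omega^2z_tU_t\bigr).
\end{equation}

Recall that, for radial $f$, the norm of $f$ in $H^n(\R^3\times\T)$ is equivalent to that of $xf$ in $H^n(\R\times\T)$. Let $\|\cdot\|_{{\rm ul},n}$ be the supremum of the $H^n(I\times\T)$ norms over unit intervals $I\subset\R$. We use the spaces of radial functions $\XX^n$, $\BB^n_i$ and $\mathcal Z^n$ with norms
\begin{gather*}
\|f\|_n=\|e^{\langle x\rangle/2}f\|_{H^n(\R^3\times\T)},\qquad
\|f\|_{\BB^n_i}=\|x\langle x\rangle^{i-1}f\|_{{\rm ul},n},\\
\|z\|_{\mathcal Z^n}=\|\zeta_x\|_{{\rm ul},n}+\|D\zeta\|_{{\rm ul},n}.
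\end{gather*}
The norm of $\BB^n_0$ is the $H^n(\R^3\times\T)$ norm near the axis, and a uniformly local norm in $(x,t)$ away from it. So, for $n\ge3$, $\BB^n_0$ is an algebra with unit which acts by multiplication on $\XX^n$ and on $\BB_i^n$. Moreover $\XX^n\subset\BB^n_3$, and
\begin{equation}\label{zemb}
\|z\|_{\BB^{n+1}_0}+\|\zeta_x\|_{\BB^n_0}+\|Dz\|_{\BB^n_1}\le C_n\|z\|_{\mathcal Z^n}.
\end{equation}

\begin{lemma}\label{lem:AK}
There are linear operators $\mathcal A\colon\XX^n\to\BB^n_3$ and $K\colon\BB^n_3\to\mathcal Z^n$, bounded uniformly in $\e$ and commuting with translations and reflection in $t$, such that $q=\mathcal A\rho$ solves $(x^3q)_x=x^2\rho$ and $z=Kf$ solves $\zeta_{xx}-D^2\zeta=xf$.
\end{lemma}

\begin{proof}
Put $\mathcal A\rho(x,t)=\int_0^1\rho(\theta x,t)\,\theta^2\dd\theta$. Near the axis the bound follows from Minkowski's inequality, since dilation by $\theta\le1$ has norm at most $\theta^{-3/2}$ on $H^n(\R^3\times\T)$. For $x\ge1$ it follows from $x^3q=\int_0^xy^2\rho\dd y$.

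To define $K$, expand $f=\sum f_ke^{ikt}$. For $k\ne0$ put $\kappa=|k|\omega/\e$ and
\[
\zeta_k=(2\kappa)^{-1}\sin(\kappa|\cdot|)*(xf_k).
\]
For $k=0$ put $\zeta_0'(x)=-\int_x^\infty yf_0(y)\dd y$ and $\zeta_0(0)=0$. These functions are odd. Minkowski's inequality gives, for $|\alpha|\le n$,
\[
\sup_x\|\pt^\alpha(\zeta_x,D\zeta)\|_{L^2(\T)}\lesssim\int_\R\|\pt^\alpha(xf)\|_{L^2(\T)}\dd x\le C_n\|f\|_{\BB^n_3}.\qedhere
\]
\end{proof}

We shall always have $U(t+\pi)=-U(t)$ and $\Gamma(t+\pi)=\Gamma(t)$. Let $U^1$ be the projection of $U$ on the harmonics $e^{\pm it}$, and put
\[
\|U\|_{[s]}=\|U\|_{s+1}+\e^{-1}\|\pt_t(U-U^1)\|_s,\qquad U_*=S\cos t .
\]
A bar denotes the mean over $\T$.

\begin{proposition}\label{prop:metric}
Let $\e$ be small, $\|U-U_*\|_{[s]}\le1$ and $\|\Gamma\|_s\le1$. Then \eqref{metric} has a solution $(z,q)$, bounded in $\mathcal Z^s\times\BB^s_3$ uniformly in $\e$, for which $\|\Theta-1\|_{\BB^s_0}\lesssim\e^2$ and
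\begin{equation}\label{Nexp}
\NN=2\bigl((-\Delta)^{-1}\overline{(U^1)^2}\,\bigr)U^1+\e\,\mathcal Q,\qquad \|\mathcal Q\|_s\lesssim1 .
\end{equation}
If $U$ and $\Gamma$ are even in $t$, so are $z,q,\Theta,\NN$. For every integer $a\ge1$,
\begin{equation}\label{top}
\|\pt_t^a\mathcal Q\|_s+\|\pt_t^a\Theta\|_{\BB^s_0}\le C\bigl(\|\pt_t^aU\|_{[s]}+\|\pt_t^a\Gamma\|_s\bigr)+C',
\end{equation}
where $C'$ depends only on $a$ and on bounds for $\|\pt_t^bU\|_{[s]}$ and $\|\pt_t^b\Gamma\|_s$ with $b<a$.
\end{proposition}

\begin{proof}
We allow $U$ and $\Gamma$ to be complex valued, in balls of radius $2$. We solve \eqref{metric} in the form
\[
q=\mathcal A\rho,\qquad z=K\bigl(2\mathcal A\rho-U^2+\e^2f_1\bigr),\qquad \rho=\tfrac12(U^2+U_t^2)+\e^2\rho_1 .
\]
By \eqref{zemb} and the multiplication properties above, $\rho_1\in\XX^s$ and $f_1\in\BB^s_3$ are holomorphic functions of $(z,q,U,\Gamma)$. They are bounded on bounded sets, uniformly in small $\e$. To see this near the axis, write
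\[
U_x^2=|\nabla U|^2,\qquad(D\zeta)U_x=(Dz)\,x\cdot\nabla U,\qquad(D\zeta)^2=|x|^2(Dz)^2 .
\]
The denominators are $1+O(\e^2)$ in $\BB_0^s$, and are inverted by Neumann series. Hence the right-hand sides define a contraction, with constant $O(\e^2)$, on a fixed ball of $\mathcal Z^s\times\BB_3^s$. Its fixed point depends holomorphically on $(U,\Gamma)$. By uniqueness, this dependence commutes with translations and reflection in $t$, and real data give real solutions.

Next we prove \eqref{Nexp}. We have $\|U-U^1\|_s+\|\pt_t(U-U^1)\|_s\lesssim\e$. The function $e=(U^1)^2+(U^1_t)^2=2\overline{(U^1)^2}$ does not depend on $t$. Therefore
\[
q=\tfrac12\mathcal Ae+O(\e),\qquad
z=K\bigl(\mathcal Ae-\tfrac12e\bigr)-K\bigl((U^1)^2-\tfrac12e\bigr)+O(\e)
\]
in $\BB_3^s$ and $\mathcal Z^s$ respectively. The function $(U^1)^2-\frac12e$ has mean zero and is bounded in $\XX^{s+1}$. By Lemma~\ref{lem:AK} with $n=s+1$, its contribution to $D\zeta$ is $O(1)$ in $\|\cdot\|_{{\rm ul},s+1}$. Its contribution to $\zeta_x$ is thus $O(\e)$ in $\|\cdot\|_{{\rm ul},s}$. It follows that, in $\BB^s_0$,
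\[
\frac{\Theta-1}{\e^2}=2\zeta_x+2x^2q+O(\e^2)
=-\int_x^\infty y\,(2\mathcal Ae-e)\dd y+x^2\mathcal Ae+O(\e).
\]
The main term vanishes at infinity and has derivative $x\mathcal Ae=x^{-2}\int_0^xy^2e\dd y$. So it equals $-(-\Delta)^{-1}e$. Since $\omega z_t=\e Dz$, the other terms of $\NN$ are $O(\e)$ in $\XX^s$. This proves \eqref{Nexp}.

The maps $(U,\Gamma)\mapsto\mathcal Q$ and $(U,\Gamma)\mapsto\Theta$ are holomorphic and bounded uniformly in $\e$. By Cauchy's estimates, so are their differentials on the balls of radius $1$. Apply these maps to the translates of $(U,\Gamma)$ in time, and differentiate $a$ times with respect to the translation parameter. The result is the first differential applied to $\pt_t^a(U,\Gamma)$, plus multilinear terms in derivatives of lower order. This is \eqref{top}.
\end{proof}

\section{Revisiting the radiation condition}\label{sec:rad}

Call a real radial function \emph{symmetric} if it is even in $t$ and $F(t+\pi)=-F(t)$. Then $F=\sum_{k\ {\rm odd}}F_k(x)\cos kt$. On the first harmonic $P$ acts as $1-\Delta$. On the harmonic $k\in\OO:=\{3,5,7,\dots\}$ it acts as $-\Delta-\lambda_k^2$, where $\lambda_k=\e^{-1}\sqrt{k^2\omega^2-1}$. For $\e\le\frac12$,
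\begin{equation}\label{lam}
\frac k{2\e}\le\lambda_k\le\frac k\e,\qquad |k-l|\le2\e|\lambda_k-\lambda_l| .
\end{equation}
Define
\[
\widehat F_k(\xi)=\int_0^\infty xF_k(x)\sin(\xi x)\dd x,\qquad
\RR F=\bigl(\widehat F_k(\lambda_k)\bigr)_{k\in\OO}.
\]
If $U$ decays exponentially, then $\RR PU=0$. The sequence $\RR F$ thus plays the role of the obstruction in \cite{BO}.

For a sequence $\sigma=(\sigma_k)_{k\in\OO}$ put $|\sigma|_n^2=\sum\lambda_k^{2n}\sigma_k^2$, and write $k^a\sigma$ for the sequence $(k^a\sigma_k)$. Integrating by parts on $\R$, where $xF_k$ is odd, we get for any real numbers $\xi_k$ and any integer $n\ge0$
\begin{equation}\label{trace}
\sum_k|\xi_k|^{2n}\,|\widehat F_k(\xi_k)|^2\le C_n\|F\|_n^2 .
\end{equation}

\begin{lemma}\label{lem:E}
There is a linear operator $E$ on symmetric functions, which acts separately on each harmonic and vanishes on the first, such that $PEF=F-F_1\cos t$ whenever $\RR F=0$. It is bounded on $\XX^0$, and for all integers $a\ge0$,
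\begin{equation}\label{E1}
\|\pt_t^aEF\|_{[s]}+|k^a\RR F|_s\le C\|\pt_t^aF\|_s .
\end{equation}
If $F$ is supported in $|x|\le x_1$, where $x_1\ge1$, then
\begin{equation}\label{E2}
\|\pt_t^aEF\|_{[s]}^2\le C_{x_1}\sum_{k\in\OO}k^{2a}\int_0^\infty\frac{(k+\xi)^{2s}}{\langle\xi-\lambda_k\rangle^2}\,|\widehat F_k(\xi)|^2\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
Fix an even, nonnegative, nonzero bump function supported in $(-1,1)$. Let $e_\lambda$ be its product with $\sin\lambda x$, normalized by $\int_0^\infty e_\lambda\sin\lambda x\dd x=1$. Then $\|e_\lambda\|_{H^b}\le C_b\lambda^b$ for $\lambda\ge1$.

Given $k\in\OO$, write $\lambda=\lambda_k$ and $f=xF_k-\widehat F_k(\lambda)e_\lambda$. This function is odd and $\int_\R e^{\pm i\lambda x}f\dd x=0$. Hence
\[
v(x)=\lambda^{-1}\int_x^\infty\sin\bigl(\lambda(x-y)\bigr)f(y)\dd y
\]
is odd and solves $-v''-\lambda^2v=f$. We set $(EF)_k=v/x$. For $0\le b\le s$,
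\[
\pt_x^b(v'+i\lambda v)=\int_x^\infty e^{i\lambda(x-y)}\,\pt_y^bf(y)\dd y .
\]
By Young's inequality on $x>0$ and parity, the weighted $L^2$ norms of $\lambda\pt^bv$ and $\pt^{b+1}v$ are bounded by that of $\pt^bf$. The latter is bounded by the weighted $L^2$ norm of $\pt^b(xF_k)$, since $\lambda^b|\widehat F_k(\lambda)|\le\|\pt^b(xF_k)\|_{L^1}$. Multiply by $k^{a+s-b}$, sum the squares over $k$ and $b$, and use \eqref{lam} and \eqref{trace}. This gives \eqref{E1}.

If a function $u$ is supported in $[-x_1,x_1]$, duality gives
\[
\Bigl|\int u\Bigr|+\Bigl\|\int_x^\infty u\Bigr\|_{L^2(-x_1,x_1)}\le C_{x_1}\|u\|_{H^{-1}(\R)} .
\]
In the compactly supported case $v$ is supported in $[-x_1,x_1]$. So in the previous argument we may replace the weighted $L^2$ norm of $\pt^b(xF_k)$ by $\|e^{-i\lambda x}\pt^b(xF_k)\|_{H^{-1}}$. Plancherel's theorem then gives \eqref{E2}.
\end{proof}

On functions of $x$ alone, the operator
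\begin{equation}\label{Linv}
L\colon\XX^{s+1}\to\XX^{s-1}\quad\text{is an isomorphism.}
\end{equation}
Indeed, $1-\Delta$ is an isomorphism, since the exponent $\frac12$ of the weight is less than $1$. The operator $\mathcal H'(S)$ is compact, by the decay of $S$ and of $(-\Delta)^{-1}S^2$. Finally, $L$ is injective on radial functions.

\section{Oscillatory integrals over level sets}\label{sec:osc}

Choose a point $x_0>0$ with $S'(x_0)<0$. Choose compact intervals $J=[c_1,c_2]$ and $J'$, with $J\subset\operatorname{int}J'$, that are small neighborhoods of $S(x_0)$, and choose a small $t_0>0$. We can arrange that on $J'\times[-2t_0,2t_0]$ the function $y_*(c,t)=S^{-1}(c/\cos t)$ is smooth and positive, with
\[
\pt_cy_*<0,\qquad\pt_t^2y_*<0 .
\]
For the second inequality, note that $\pt_t^2y_*(c,0)=c/S'(S^{-1}(c))$.

Let $\delta>0$ be small. In this section $\widetilde U$ is a smooth symmetric function, and $\widetilde\Theta$ is smooth, radial, even and $\pi$-periodic in $t$. We assume that
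\begin{equation}\label{close}
\|\widetilde U-U_*\|_{C^{20}}+\|\widetilde\Theta-1\|_{C^{20}}\lesssim\delta+\e .
\end{equation}
The estimates below use only these twenty derivatives.

The set where $|\widetilde U|\in J'$ lies in a fixed cylinder $|x|\le x_1$. For $|t|\le2t_0$ and $c\in J'$, the equation $\widetilde U(x,t)=c$ has a unique positive solution $x=y(c,t)$. It is even in $t$ and close to $y_*$. For $t_0\le|t|\le\pi/2$ and $\widetilde U\in J'$, we have $|\pt_t\widetilde U|\gtrsim1$.

For small $\theta$ put
\[
h(c,\theta)=\max_{|t|\le2t_0}\bigl(y(c,t)+\theta t\bigr).
\]
The maximum is nondegenerate and is attained at a point $t=O(\theta)$. Hence $h$ is smooth, and $\pt_ch=(S^{-1})'(c)+O(\delta+\e+|\theta|)$ is negative and bounded away from zero. We call $(\xi,l)$ \emph{admissible} if $l\in\OO$ and $\xi\ge l/(4\e)$. For such a pair we put
\[
\Psi_{\xi,l}(c)=\xi\,h(c,l/\xi).
\]

\begin{lemma}\label{lem:orth}
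Let $(\xi,l)$ and $(\xi',l')$ be admissible, and let $b\in C^4$ be supported in $\operatorname{int}J'$. Then
\[
\Bigl|\int b\,e^{i(\Psi_{\xi,l}\pm\Psi_{\xi',l'})}\dd c\Bigr|\lesssim\|b\|_{C^4}\,\langle\xi\pm\xi'\rangle^{-4},
\]
provided, in the case of the minus sign, that $|l-l'|\le4\e|\xi-\xi'|$.
\end{lemma}

\begin{proof}
Put $\theta=l/\xi$ and $\theta'=l'/\xi'$. In the case of the minus sign,
\[
\xi'|\theta-\theta'|=|l-l'-\theta(\xi-\xi')|\le8\e|\xi-\xi'| .
\]
So in both cases the phase is $(\xi\pm\xi')\bigl(h(\cdot,\theta)+O(\e)\bigr)$, with the error measured in $C^5$. Integrate by parts four times.
\end{proof}

\begin{lemma}\label{lem:level}
There is a positive smooth function $\gamma$ on $J'$, depending only on $S$, with the following property. For each admissible $(\xi,l)$ there is a function $b_{\xi,l}$ with
\[
\|b_{\xi,l}\|_{C^4(J')}\lesssim1,\qquad |b_{\xi,l}-e^{-i\pi/4}\gamma|\lesssim\delta+\e,
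\]
such that, for every smooth odd $f$ supported in $J\cup-J$, the function $F=\widetilde\Theta f(\widetilde U)$ satisfies
\begin{equation}\label{level}
\widehat F_l(\xi)=\xi^{-1/2}\operatorname{Im}\int_Jf(c)\,e^{i\Psi_{\xi,l}(c)}\,b_{\xi,l}(c)\dd c .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry,
\[
\widehat F_l(\xi)=\frac2\pi\int_{-\pi/2}^{\pi/2}\int_0^\infty x\,\widetilde\Theta f(\widetilde U)\sin(\xi x)\cos(lt)\dd x\dd t,
\]
and only the values $\widetilde U\in J$ contribute. Split the integral with an even cutoff $\eta(t)$, equal to $1$ for $|t|\le t_0$ and supported in $|t|<2t_0$.

In the part containing $\eta$, substitute $x=y(c,t)$. By evenness in $t$, this part equals
\[
\operatorname{Im}\int f(c)\int e^{i\xi(y(c,t)+\theta t)}B(c,t)\dd t\dd c,\qquad
B=\tfrac2\pi\,\eta\,y\,\widetilde\Theta\,|\pt_cy|,\quad\theta=l/\xi .
\]
Morse's lemma with parameters gives a variable $u$ such that $y+\theta t=h(c,\theta)-u^2/2$. The inner integral is then $\xi^{-1/2}e^{i\Psi_{\xi,l}}b(c)$, where
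\[
b(c)=\xi^{1/2}\int e^{-i\xi u^2/2}B_1(c,u)\dd u
\]
and $B_1$ is compactly supported in $u$. Stationary phase, applied to $B_1$ and its first four $c$-derivatives, gives
\[
\|b\|_{C^4}\lesssim1,\qquad b=\sqrt{2\pi}\,e^{-i\pi/4}B_1(c,0)+O(\xi^{-1}).
\]
As $\theta$ and $\xi^{-1}$ are $O(\e)$, the stated approximation holds with
\[
\gamma=\tfrac2\pi\sqrt{2\pi}\;y_*\,|\pt_cy_*|\,|\pt_t^2y_*|^{-1/2}\big|_{t=0}.
\]

In the part containing $1-\eta$, extend the integration to $x\in\R$ by parity, and substitute $t=\pm\vartheta(x,c)$, where $\widetilde U(x,\vartheta)=c$. This part equals $\int f(c)I(c)\dd c$, with
\[
I(c)=\int_\R\sin(\xi x)\cos\bigl(l\vartheta(x,c)\bigr)B_2(x,c)\dd x
\]
and $B_2$ compactly supported in $x$. The phases $\xi x\pm l\vartheta$ have $x$-derivative at least $\xi/2$. Nine integrations by parts give $\|I\|_{C^4}\lesssim\xi^{-5}$. It remains to add $i\xi^{1/2}e^{-i\Psi_{\xi,l}}I$ to $b$.
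\end{proof}

\section{Constructing $G$ and a solution without radiation}\label{sec:control}

Our unknowns are $w(x)$, a symmetric function $Z$ without first harmonic, and a real sequence $\sigma$. We put $U=(S+w)\cos t+Z$ and assume that
\begin{equation}\label{base}
\|w\|_{s+1}\le\delta,\qquad\|Z\|_{[s]}\le\delta,\qquad|\sigma|_s\le\e^{1/2},\qquad\text{with }\e\le\delta^8 .
\end{equation}
We also assume that $\|\pt_t^aZ\|_{[s]}$ and $|k^a\sigma|_s$ are finite for all $a$. For $a\ge1$, the symbol $\Phi_a$ denotes a constant that depends only on $a$, $\delta$, $\e$ and upper bounds for $\|\pt_t^bZ\|_{[s]}$ and $|k^b\sigma|_s$ with $b<a$. The symbol $\Phi_0$ denotes a constant like $C$.

Group the harmonics into blocks:
\[
\Lambda_j=j^8,\qquad I_j=\{k\in\OO:\Lambda_j\le\lambda_k<\Lambda_{j+1}\},\qquad I_j^*=I_{j-1}\cup I_j\cup I_{j+1}.
\]
If $I_j$ is not empty, then $\Lambda_j\gtrsim1/\e$, so $j$ is large. Let $\varsigma_j=(\sum_{k\in I_j}\sigma_k^2)^{1/2}$. Since $\sum\Lambda_j^{-1/4}<\infty$,
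\begin{equation}\label{sum}
\sum_j\Lambda_j^{n-1/4}\varsigma_j\lesssim|\sigma|_{n-1/8}\qquad(n\ge1).
\end{equation}

Each block is adapted to a regularization of $U$. This device is in the spirit of Bony's paralinearization \cite{Bony} and Alinhac's paracomposition \cite{Ali}. Let $\Sigma_j$ be a smooth radial Fourier cutoff on $\R^3\times\T$ to frequencies $\lesssim\Lambda_j^{1/2}$, and put
\[
U_j=U_*+\Sigma_j(U-U_*).
\]
Then $\widetilde U=U_j$ satisfies \eqref{close}. Fix $\chi\in C_c^\infty(\operatorname{int}J)$ with $\int\chi\gamma\,|(S^{-1})'|\dd c=2$. For $k\in I_j$, let $\Psi_k$ be the phase $\Psi_{\lambda_k,k}$ associated with $U_j$. The control is
\begin{equation}\label{G}
G=\sum_jG_j,\qquad G_j=\sum_{k\in I_j}\sigma_k\psi_k,\qquad
\psi_k(c)=\lambda_k^{-1/2}\chi(c)\cos\bigl(\Psi_k(c)-\tfrac\pi4\bigr),
\end{equation}
where $\psi_k$ is extended to an even function supported in $J\cup-J$.

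\begin{proposition}\label{prop:control}
Let $\delta$ be small and assume \eqref{base}. Then $G$ is smooth, and for all integers $a\ge0$,
\begin{equation}\label{c0}
\|G\|_{C^a}\le C_a|\sigma|_{a+1},\qquad\|\pt_t^aG(U)\|_s\le\Phi_a|\sigma|_{s+a-1/8}.
\end{equation}
In particular Proposition~\ref{prop:metric} applies with $\Gamma=G(U)$. The source $\FF=\Theta G'(U)$ satisfies $\|\FF\|_{s-1}\lesssim|\sigma|_s$ and
\begin{align}
|k^a(\RR\FF-\sigma)|_s&\le C\delta\,|k^a\sigma|_s+\epsilon_a,\label{c1}\\
\|\pt_t^aE\FF\|_{[s]}&\le C\,|k^a\sigma|_s+\epsilon_a.\label{c2}
\end{align}
Here $\epsilon_0=C|\sigma|_{s-1/8}$, and $\epsilon_a=\Phi_a|\sigma|_{s+a-1/8}+C|\sigma|_s\|\pt_t^a\Theta\|_{\BB_0^s}$ for $a\ge1$.
\end{proposition}

\begin{proof}
When $j$ is fixed we write $\Lambda=\Lambda_j$. We put $n=s+a$.

\medskip
\noindent\emph{First step: the size of a block.}
By Bernstein's inequality, $\|U_j\|_{C^i}\le C_i\Lambda^{\max(i-20,0)/2}$. The maximum defining $h(c,\theta)$ is attained at the solution $(x,t)$ of the nondegenerate system
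\[
U_j=c,\qquad\pt_tU_j=\theta\,\pt_xU_j .
\]
Implicit differentiation gives $\|h(\cdot,\theta)\|_{C^i}\le C_i\Lambda^{(i-1)/2}$ for $i\ge1$, and $\|h(\cdot,\theta)\|_{C^8}\lesssim1$. Hence $\|\pt_c^ih\|_{C^4}\le C_i\Lambda^{i-1}$ for all $i\ge1$. It follows that on $J$
\begin{equation}\label{packet}
\psi_k^{(i)}=\Lambda^{i-1/2}\operatorname{Re}\bigl(A_{k,i}\,e^{i\Psi_k}\bigr),\qquad\|A_{k,i}\|_{C^4}\le C_i .
\end{equation}
By Lemma~\ref{lem:orth} and \eqref{lam}, the Gram matrix of the functions $A_{k,i}e^{i\Psi_k}$, $k\in I_j$, is bounded by $C_i\langle k-l\rangle^{-4}$. Schur's test, and then the inequality $\|f\|_\infty^2\lesssim\|f\|_{2}\|f'\|_{2}$, give
\begin{equation}\label{Gj}
\|G_j^{(i)}\|_{L^2}\le C_i\Lambda^{i-1/2}\varsigma_j,\qquad\|G_j\|_{C^i}\le C_i\Lambda^i\varsigma_j .
\end{equation}
This proves the first bound in \eqref{c0}.

On the set where $|U_j|\in J$, the gradient of $U_j$ is bounded below. The coarea formula gives $\|f(U_j)\|_0\lesssim\|f\|_{L^2}$ for $f$ supported in $J\cup-J$. By the chain rule,
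\begin{equation}\label{GjU}
\|G_j(U_j)\|_i\le C_i\Lambda^{i-1/2}\varsigma_j,\qquad\|G_j'(U_j)\|_i\le C_i\Lambda^{i+1/2}\varsigma_j\qquad(i\ge0).
\end{equation}

\medskip
\noindent\emph{Second step: the regularization errors.}
All functions in this step are supported in $|x|\le x_1$, so the weight plays no role. We use the inequalities
\begin{equation}\label{tame}
\|f_1f_2\|_{H^s}\lesssim\|f_1\|_{H^s}\|f_2\|_\infty+\|f_1\|_\infty\|f_2\|_{H^s},\qquad
\|(1-\Sigma_j)f\|_\infty\lesssim\Lambda^{-4}\|f\|_{H^s}.
\end{equation}
With $U^\theta=U_j+\theta(U-U_j)$, we have
\[
G_j'(U)-G_j'(U_j)=(U-U_j)\int_0^1G_j''(U^\theta)\dd\theta .
\]
The derivative $\pt_t^a$ of the integrand is a sum of products $f_1f_2$. Here $f_1=\pt_t^b(U-U_j)$ with $b\le a$, and $f_2$ is $G_j^{(i+2)}(U^\theta)$ multiplied by $i\le a$ time derivatives of $U^\theta$, each of order at most $a$.

We have $\|\pt_t^bU\|_s\le\Phi_a$ for all $b\le a$, because $\|\pt_t^aZ\|_s\le\|\pt_t^{a-1}Z\|_{[s]}$ when $a\ge1$. By \eqref{Gj} and Moser's composition estimate,
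\[
\|f_2\|_\infty\le\Phi_a\Lambda^{a+2}\varsigma_j,\qquad\|f_2\|_{H^s}\le\Phi_a\Lambda^{n+2}\varsigma_j .
\]
Now \eqref{tame} gives
\begin{equation}\label{rem1}
\bigl\|\pt_t^a\bigl(G_j'(U)-G_j'(U_j)\bigr)\bigr\|_s\le\Phi_a\Lambda^{n-2}\varsigma_j .
\end{equation}
The same bound holds with $G_j$ in place of $G_j'$. Together with \eqref{GjU} and \eqref{sum}, it proves the second bound in \eqref{c0}. So $\Theta$ is defined, and \eqref{top} shows that $\|\pt_t^b\Theta\|_{\BB^s_0}\le\Phi_a$ for $b<a$.

Fix a radial cutoff $\chi_1(x)$ equal to $1$ on $|x|\le x_1$, and put
\[
\Theta_j=1+\Sigma_j\bigl(\chi_1(\Theta-1)\bigr),\qquad\FF^j=\Theta_jG_j'(U_j).
\]
Then $(U_j,\Theta_j)$ satisfies \eqref{close}, and by \eqref{GjU}
\begin{equation}\label{Fj}
\|\FF^j\|_i\le C_i\Lambda^{i+1/2}\varsigma_j\qquad(i\ge0).
\end{equation}
Write
\[
\Theta G_j'(U)-\FF^j=\Theta\bigl(G_j'(U)-G_j'(U_j)\bigr)+(\Theta-\Theta_j)\,G_j'(U_j).
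\]
Apply Leibniz' rule, \eqref{rem1} to the first term, and \eqref{tame}, \eqref{Gj}, \eqref{GjU} to the second. We set apart the terms in which all $a$ derivatives fall on $\Theta$ or on $\Theta-\Theta_j$; their constant does not depend on $a$. This gives
\[
\bigl\|\pt_t^a\bigl(\Theta G_j'(U)-\FF^j\bigr)\bigr\|_s\le\Phi_a\Lambda^{n-2}\varsigma_j+C\|\pt_t^a\Theta\|_{\BB^s_0}\Lambda^{s-2}\varsigma_j .
\]
The sum of these bounds over $j$ is at most $\epsilon_a$. With \eqref{Fj}, this proves $\|\FF\|_{s-1}\lesssim|\sigma|_s$. By \eqref{E1}, it now suffices to prove \eqref{c1} and \eqref{c2} with $\sum_j\FF^j$ in place of $\FF$.

\medskip
\noindent\emph{Third step: distant harmonics.}
Let $|d|\le\Lambda^{3/4}$ and $\xi_l=\lambda_l+d$. We claim that
\begin{equation}\label{far}
\Bigl(\sum_{l\notin I_j^*}(\lambda_l+\Lambda^{3/4})^{2n}\,|\widehat{\FF^j_l}(\xi_l)|^2\Bigr)^{1/2}\le C_n\Lambda^{n-1}\varsigma_j .
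\end{equation}
We distinguish three ranges of $l$.

The terms with $\lambda_l\le\Lambda^{7/8}$ contribute at most $C_n\Lambda^{7n/8}\|\FF^j\|_0$, by \eqref{trace}. This is enough, by \eqref{Fj} and $n\ge12$.

The terms with $\lambda_l>\Lambda^{1+1/n}$ contribute at most
\[
C_n\Lambda^{-2n-2}\|\FF^j\|_{3n}\le C_n\Lambda^{n-3/2}\varsigma_j,
\]
again by \eqref{trace} and \eqref{Fj}.

For the remaining $l$, the pair $(\xi_l,l)$ is admissible and $\xi_l\gtrsim\Lambda^{7/8}$. If $k\in I_j$, then $|\lambda_l-\lambda_k|\ge\Lambda^{7/8}\ge2|d|$. Hence $|\xi_l-\lambda_k|\ge\Lambda^{7/8}/2$ and $|l-k|\le4\e|\xi_l-\lambda_k|$. By \eqref{level}, \eqref{packet} and Lemma~\ref{lem:orth},
\[
|\widehat{\FF^j_l}(\xi_l)|\lesssim\Lambda^{1/16-7/2}\sum_{k\in I_j}|\sigma_k|\lesssim\Lambda^{1/16-3}\varsigma_j .
\]
There are at most $\Lambda^{9/8}$ such $l$, and $(\lambda_l+\Lambda^{3/4})^n\le C_n\Lambda^{n+1}$. Their contribution is at most $C_n\Lambda^{n-11/8}\varsigma_j$. This proves \eqref{far}.

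\medskip
\noindent\emph{Fourth step: proof of \eqref{c1}.}
By \eqref{far} with $d=0$ and \eqref{sum}, the components $l\notin I_j^*$ of the sequences $\RR\FF^j$ contribute at most $\epsilon_a$ in total.

For $k\in I_j$ and $l\in I_j^*$, let $M_{lk}$ be the component $l$ of $\RR\bigl(\Theta_j\psi_k'(U_j)\bigr)$. We have
\[
\psi_k'=\lambda_k^{1/2}\Bigl(\chi\,|\pt_ch|\sin\bigl(\Psi_k-\tfrac\pi4\bigr)+O(\e)\Bigr).
\]
Lemmas~\ref{lem:level} and~\ref{lem:orth} and the normalization of $\chi$ give
\[
M_{kk}=\int\chi\gamma\,|(S^{-1})'|\sin^2\bigl(\Psi_k-\tfrac\pi4\bigr)\dd c+O(\delta)=1+O(\delta).
\]
For $l\ne k$, the same lemmas and \eqref{packet} give
\[
|M_{lk}|\lesssim|\lambda_l-\lambda_k|^{-4}\lesssim\e^4|l-k|^{-4}.
\]
For $k\in I_j$ and $l\in I_j^*$, both $l/k$ and $\lambda_l/\lambda_k$ are $1+O(1/j)$. So there is an integer $j(a)$, with $j(0)=0$, such that
\begin{equation}\label{ratio}
l^a\lambda_l^s\le C\,k^a\lambda_k^s\qquad\text{if }j\ge j(a).
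\end{equation}
By Schur's test, the blocks $j\ge j(a)$ contribute at most $C\delta|k^a\sigma|_s$ to \eqref{c1}. The finitely many other blocks contribute at most $C_a|\sigma|_{n-1/8}$.

\medskip
\noindent\emph{Fifth step: proof of \eqref{c2}.}
We use \eqref{E2}, whose right-hand side is the square of a norm. Write $\xi=\lambda_l+d$, and split $\widehat{\FF^j_l}(\xi)$ into three pieces.

On $|d|>\Lambda^{3/4}$, Plancherel's theorem and \eqref{Fj} bound the norm by
\[
C_n\Lambda^{-3/4}\|\FF^j\|_n\le C_n\Lambda^{n-1/4}\varsigma_j .
\]
On $|d|\le\Lambda^{3/4}$ and $l\notin I_j^*$, we integrate the square of \eqref{far} against $\langle d\rangle^{-2}$. This bounds the norm by $C_n\Lambda^{n-1}\varsigma_j$. By \eqref{sum}, these two pieces contribute at most $\epsilon_a$.

There remains the piece $|d|\le\Lambda^{3/4}$, $l\in I_j^*$. Fix $d$, and fix a cutoff $\chi_2\in C_c^\infty(\operatorname{int}J')$ equal to $1$ on $J$. Since $\xi_l-\xi_{l'}=\lambda_l-\lambda_{l'}$, Lemma~\ref{lem:orth} shows that the functions $\chi_2\,b_{\xi_l,l}\,e^{i\Psi_{\xi_l,l}}$ have a Gram matrix bounded by $C\langle l-l'\rangle^{-4}$. They therefore satisfy Bessel's inequality up to a constant. By \eqref{level} and \eqref{Gj},
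\[
\sum_{l\in I_j^*}|\widehat{\FF^j_l}(\lambda_l+d)|^2\lesssim\Lambda^{-1}\|G_j'\|_{L^2}^2\lesssim\varsigma_j^2,
\]
uniformly in $d$. This is where the half derivative lost in \eqref{Fj} is recovered. Integrate against $\langle d\rangle^{-2}$, and note that $l+\xi\lesssim\lambda_l$ here. Each $l$ lies in at most three of the sets $I_j^*$, so the squares can be summed over $j$. By \eqref{ratio}, the result is at most $C|k^a\sigma|_s+C_a|\sigma|_{n-1/8}$.
\end{proof}

We can now determine the coefficients of the control from the solution that they generate.

\begin{proposition}\label{prop:fix}
For small $\e$ there are $(w,Z,\sigma)$ such that $U=(S+w)\cos t+Z$ and the function $G$ in \eqref{G} solve \eqref{metric} and \eqref{field} with $\Gamma=G(U)$. Moreover
\[
\|U-U_*\|_{[s]}+|\sigma|_s\lesssim\e,
\]
and $\|\pt_t^aU\|_{[s]}$ and $|k^a\sigma|_s$ are finite for every $a$.
\end{proposition}

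\begin{proof}
Given $(w,Z,\sigma)$ as at the beginning of this section, define $G$ by \eqref{G} and the metric by Proposition~\ref{prop:metric}. Put $F=\NN-\FF$ and
\begin{equation}\label{map}
w'=L^{-1}\bigl(F_1-\mathcal H(S)-\mathcal H'(S)w\bigr),\qquad Z'=EF,\qquad\sigma'=\sigma+\RR F .
\end{equation}
At a fixed point we have $\RR F=0$, so $PZ=F-F_1\cos t$ by Lemma~\ref{lem:E}. By \eqref{choq} we also have $(1-\Delta)(S+w)=F_1$. Thus $PU=F$, which is \eqref{field}.

\medskip
\noindent\emph{First step: an invariant set.}
By \eqref{Nexp}, $\NN=\mathcal H(S+w)\cos t+\e\mathcal Q$. Therefore
\[
\sigma'=\e\RR\mathcal Q-(\RR\FF-\sigma),\qquad Z'=\e E\mathcal Q-E\FF .
\]
We have $|\sigma|_{s-1/8}\le\e^{1/8}|\sigma|_s\le\delta|\sigma|_s$. So \eqref{E1}, \eqref{Linv} and Proposition~\ref{prop:control} with $a=0$ give
\begin{equation}\label{low}
\begin{gathered}
|\sigma'|_s\lesssim\e+\delta|\sigma|_s,\qquad\|Z'\|_{[s]}\lesssim\e+|\sigma|_s,\\
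\|w'\|_{s+1}\lesssim\|w\|_{s+1}^2+\e+|\sigma|_s .
\end{gathered}
\end{equation}
If $\delta$ is small and $\e\le\delta^8$, the map \eqref{map} preserves \eqref{base}.

Let $a\ge1$. Since $\lambda_k\le k/\e$, for every constant $\Phi_a$ there is another one, $\Phi_a'$, such that
\[
\Phi_a|\sigma|_{s+a-1/8}\le\delta|k^a\sigma|_s+\Phi_a' .
\]
Combine this with \eqref{top}, \eqref{E1}, \eqref{c0}--\eqref{c2} and $|\sigma|_s\le\e^{1/2}$. We obtain
\begin{align*}
|k^a\sigma'|_s&\le C\delta|k^a\sigma|_s+C\e^{1/2}\|\pt_t^aZ\|_{[s]}+\Phi_a,\\
\|\pt_t^aZ'\|_{[s]}&\le C|k^a\sigma|_s+C\e^{1/2}\|\pt_t^aZ\|_{[s]}+\Phi_a,
\end{align*}
where $C$ does not depend on $a$. Fix $\delta$ small in terms of this $C$. We can then choose $b_1,b_2,\dots$ successively, each large enough in terms of the previous ones, so that the conditions
\begin{equation}\label{high}
|k^a\sigma|_s\le b_a,\qquad\|\pt_t^aZ\|_{[s]}\le\delta^{-1/2}b_a\qquad(a\ge1)
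\end{equation}
are preserved as well. Let $\mathcal K$ be the set defined by \eqref{base} and \eqref{high}.

\medskip
\noindent\emph{Second step: compactness and continuity.}
The set $\mathcal K$ is a nonempty, bounded, closed and convex subset of the separable Hilbert space with norm $(\|w\|_{s+1}^2+\|Z\|_{s+1}^2+|\sigma|_s^2)^{1/2}$. It is therefore compact and metrizable in the weak topology.

Consider a weakly convergent sequence in $\mathcal K$. The corresponding functions $U$ converge strongly in the unweighted space $H^s$. So, for each $j$, the functions $U_j$ and $G_j$ converge with all their derivatives. By \eqref{Gj} and \eqref{high}, the series \eqref{G} has uniformly small tails, and $G$ converges in every $C^i$.

The pairs $(z,q)$ are bounded in $\mathcal Z^s\times\BB^s_3$, so a subsequence converges locally in $H^{s-1}$. We can pass to the limit in the integral equations of Proposition~\ref{prop:metric}, since the function $xf$ in the definition of $Kf$ is uniformly $O(\langle x\rangle^{-2})$. By uniqueness in the contraction ball, the limit is the pair associated with the limit of $(U,\Gamma)$. So the whole sequence converges.

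Thus $F$ converges locally in $L^2$. It is bounded in $\XX^{s-1}$, hence it converges weakly there. The operators $E$ and $L^{-1}$ and each component of $\RR$ are bounded and linear, and the images \eqref{map} lie in $\mathcal K$. They therefore converge weakly to the image of the limit.

The Schauder--Tychonoff theorem gives a fixed point in $\mathcal K$. At this point, \eqref{low} gives successively $|\sigma|_s\lesssim\e$, $\|Z\|_{[s]}\lesssim\e$ and $\|w\|_{s+1}\lesssim\e$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{th:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the solution of Proposition~\ref{prop:fix} and put $W(\phi)=\e^6G(\phi/\e^2)$. This function is smooth and even, and it has the stated support. By \eqref{c0} and $s=40+4p$,
\[
\|W\|_{C^p}\lesssim\e^{6-2p}|\sigma|_{p+1}\le\e^{6-2p}\,\e^{s-p-1}|\sigma|_s\lesssim\e^{p+46}.
\]
So $\|W\|_{C^p}\le\e^p$ for small $\e$.

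We show that the solution is smooth. Suppose that $U$, $z$, $q$ and all their time derivatives belong to $\XX^{n+1}$, $\mathcal Z^n$ and $\BB^n_3$ respectively. This holds for $n=s$, by the proof of Proposition~\ref{prop:metric}. The following assertions then hold for all time derivatives too.
\begin{itemize}
\item Equation \eqref{field} gives $\Delta U\in\XX^n$, so $U\in\XX^{n+2}$.
\item The second equation of \eqref{metric} bounds $\|\zeta_{xx}\|_{{\rm ul},n}$, so $z\in\mathcal Z^{n+1}$.
\item The identity $(x^2q)_x=x(\rho-q)$ gives $x^2q\in\BB^{n+1}_0$, so $\Theta\in\BB_0^{n+1}$.
\item Hence $\rho\in\XX^{n+1}$ and $q=\mathcal A\rho\in\BB^{n+1}_3$.
\end{itemize}
By induction all the unknowns are smooth. All derivatives of $U$ decay exponentially, and all derivatives of $\Theta$ and $r_\pm$ are bounded.

In Cartesian coordinates,
\[
g=-\Theta\dd T^2+\nu^2g_{\R^3}+(\Theta-\nu^2)\dd X^2 .
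\]
By \eqref{metric}, the smooth even function $\Theta-\nu^2$ vanishes at $X=0$, so $g$ is smooth across the axis. The functions $\Theta$, $\nu$ and $r_\pm$ are $1+O(\e^2)$ uniformly. Lemma~\ref{lem:constr} shows that $(g,\phi)$ solves (ES). The Sobolev inequality applied to $\|U-U_*\|_{s+1}\lesssim\e$ completes the proof of i).

For ii), the integral curves of the gradient of $r$ solve $dT/dX=-r_T/r_X=O(\e^2)$. They are graphs over $X\ge0$ and foliate the $(T,X)$ half-plane. Label each of them by the value $\tau'$ of $T$ on the axis. Then $(\tau',r)$ are orthogonal coordinates in which the solution is periodic. With $A=1-2m/r$, the metric has the form stated in ii) for some positive function $N'$, with $\tau'$ in place of $\tau$.

Put $e_0=(AN')^{-1}\pt_{\tau'}$. In these coordinates the Einstein equations read
\begin{gather*}
\pt_r\log N'=r\bigl((\pt_r\phi)^2+(e_0\phi)^2\bigr),\qquad e_0m=r^2A\,(e_0\phi)\,\pt_r\phi,\\
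\pt_rm=r^2\Bigl(\tfrac12A\bigl((\pt_r\phi)^2+(e_0\phi)^2\bigr)+V\Bigr).
\end{gather*}
The fields $\pt_r$ and $e_0$ equal $(r_X\pt_X-r_T\pt_T)/(r_+r_-)$ and $(r_X\pt_T-r_T\pt_X)/(r_+r_-)$. Their coefficients have bounded derivatives. So the three right-hand sides decay exponentially, with all their derivatives along $\pt_r$ and $e_0$.

By induction on the number of derivatives, $\log N'$ has bounded derivatives, and the same decay holds for derivatives along $\pt_{\tau'}=AN'e_0$. Hence $N'$ tends exponentially to a smooth positive periodic function $N_\infty(\tau')$, and $m$ tends exponentially to a constant $M$. We set $\dd\tau=N_\infty\dd\tau'$ and $N=N'/N_\infty$. Since $\rho=\frac12S^2+O(\e)$ in $\XX^s$,
\[
M=\e\int_0^\infty x^2\rho\dd x=\frac\e{8\pi}\|S\|_{L^2}^2+O(\e^2).
\]

For iii), the trace of the Einstein equations gives ${\rm Scal}=2g^{-1}(d\phi,d\phi)+8V(\phi)$. On the axis,
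\[
{\rm Scal}=\e^4S(0)^2\bigl(4\cos^2t-2\sin^2t\bigr)+O(\e^5),
\]
with the error measured in $C^1(\T)$. At $t=\pi/4$ the time derivative of the scalar curvature is not zero, while its spatial derivatives vanish by symmetry. Its gradient is therefore timelike there. Any Killing field annihilates the scalar curvature, so it is orthogonal to this gradient and cannot be timelike at that point.
\end{proof}

In the corollary, global hyperbolicity follows from the uniform closeness of $g$ to the Minkowski metric, and the dominant energy condition follows from $V\ge0$.

\end{document}
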